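\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\rk}{\mathrm{rk}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Lefschetz Numbers and Two-Stage Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jessup and Lupton that an
elliptic two-stage Sullivan minimal model $\Lambda(U,V)$ has
cohomology of dimension at least $2^{\dim V-\dim U^{\even}}$. The
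proof uses one long exact sequence and the Lefschetz number of one
explicit automorphism. We then recover their cases of Halperin's
toral rank conjecture, and end with examples and a comparison with
earlier arguments.
\end{abstract}

\maketitle

\section{Introduction}

Halperin conjectured that a large torus can act with finite isotropy
groups only on a space with large cohomology
\cite[Prob.1.4]{Halperin}. Such actions are called
\emph{almost-free}, and the \emph{toral rank} $\rk(X)$ is the
greatest dimension of a torus that acts almost-freely on $X$.

\begin{conjecture}[The toral rank conjecture]\label{conj:TRC}
Every $1$-connected finite complex $X$ satisfies
$\dim H(X;\Q)\geq 2^{\rk(X)}$.
\end{conjecture}

We work with Sullivan minimal models, for which we refer to
\cite{FHT}. The minimal model of $X$ is a free graded commutative
algebra $\Lambda W$ over $\Q$, on generators of degree at least $2$,
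with a decomposable differential $d$ such that
$H(\Lambda W,d)\cong H(X;\Q)$. All our models have finitely many
generators, and such a model is \emph{elliptic} when its cohomology
is finite-dimensional. It is \emph{two-stage} when $W=U\oplus V$,
where $dU=0$ and $dV\subseteq\Lambda U$, and we then denote it by
$\Lambda(U,V)$.

We recall one standard fact. The \emph{pure differential} associated
to $d$ is zero on $W^{\even}$ and sends $y\in W^{\odd}$ to the
component of $dy$ in $\Lambda W^{\even}$. \emph{Halperin's criterion}
says that a minimal model is elliptic if and only if its pure
differential has finite-dimensional cohomology
(\cite[Prop.1]{Finiteness}, \cite[Prop.32.4]{FHT}). In particular,
\emph{if $\Lambda(U,V)$ is elliptic, then $V=V^{\odd}$}. Indeed, an
even generator $v\in V$ occurs in no differential, so it would
contribute a tensor factor $\Q[v]$ to the pure cohomology.

The main result of Jessup and Lupton in \cite{JL} is the inequality
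\begin{equation}\label{eq:main}
\dim H\big(\Lambda(U,V)\big)\geq 2^{\dim V-\dim U^{\even}}
\end{equation}
for every elliptic two-stage minimal model \cite[Th.2.3]{JL}. It
extends the bounds of Halperin for $U=U^{\even}$
\cite[Prop.1.5]{Halperin}, and of Deninger and Singhof for
$U=U^{\odd}$ with $d$ quadratic \cite{DS}. Jessup and Lupton used it
to settle new cases of Conjecture~\ref{conj:TRC}, and Amann used it
to prove the Hilali conjecture for two-stage spaces \cite{Amann}.
The proof in \cite{JL} treats a universal quadratic model by
induction, and then passes to the general case through a spectral
sequence and two quasi-isomorphisms.

The paper is organized as follows. In Section~\ref{sec:bound} we
prove \eqref{eq:main} directly (Theorem~\ref{thm:main}). We discard
the even generators and take a second copy of the odd generators of
$U$. Whatever the differential, the resulting model has a
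quarter-turn symmetry, and the Lefschetz number of this symmetry
gives the bound. The idea of doubling an object and exploiting the
exchange of the two copies is due to Walker, who used it with Adams
operations to bound the total Betti number of a module
\cite{Walker}. Our contribution is to realize it by an automorphism
of a Sullivan model whose Lefschetz number can be read off from the
generators. In Section~\ref{sec:cases}, which is not needed for
\eqref{eq:main}, we recover the cases of Conjecture~\ref{conj:TRC}
obtained in \cite{JL}. Section~\ref{sec:comments} contains examples
and a closer comparison with earlier work.

\section{Cohomology and Toral Rank via a Doubled Model}

\subsection{The lower bound for the cohomology}\label{sec:bound}

Write $h(C)=\dim H(C)$. We first record what happens when a
generator is set equal to zero. These are the usual estimates from
the Gysin and Wang sequences.

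\begin{lemma}\label{lem:quotient}
Let $x$ be a generator of a model $C=(\Lambda W,d)$, with $dx=0$.
\begin{itemize}
\item[(a)] If $x$ has even degree, then $h(C/xC)\leq 2\,h(C)$.
\item[(b)] If $x$ has odd degree, then $h(C)\leq 2\,h(C/xC)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the long exact sequence of $0\to xC\to C\to C/xC\to 0$, each of
$h(xC)$, $h(C)$ and $h(C/xC)$ is at most the sum of the other two.
Up to a shift, multiplication by $x$ identifies the complex $xC$
with $C$ in case (a), and with $C/xC$ in case (b).
\end{proof}

Next we treat the case of odd generators, to which the general case
will reduce.

\begin{proposition}\label{prop:odd}
If all generators of the two-stage model $\Lambda(U,V)$ have odd
degree, then $h\big(\Lambda(U,V)\big)\geq 2^{\dim V}$.
\end{proposition}

\begin{proof}
Choose homogeneous bases $u_1,\dots,u_p$ of $U$ and $v_1,\dots,v_r$
of $V$, and write $dv_k=f_k(u)$. Since $dv_k$ has even degree, each
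of its monomials has even, positive length. Thus $f_k(-u)=f_k(u)$
and $f_k(0)=0$. Take new generators $u_i'$ with $|u_i'|=|u_i|$, and
define the \emph{doubled model}
\[
B=\Lambda(u_1,\dots,u_p,u_1',\dots,u_p',v_1,\dots,v_r)
\]
with differential
\[
Du_i=Du_i'=0,\qquad Dv_k=f_k(u)-f_k(u').
\]
Setting the $u_i'$ equal to zero, one at a time, returns us to
$\Lambda(U,V)$. So Lemma~\ref{lem:quotient}(b) gives
\begin{equation}\label{eq:upper}
h(B)\leq 2^p\,h\big(\Lambda(U,V)\big).
\end{equation}

Let $\sigma$ be the algebra automorphism of $B$ given by
\[
\sigma u_i=u_i',\qquad \sigma u_i'=-u_i,\qquad \sigma v_k=-v_k.
\]
It satisfies $\sigma^4=1$, and it commutes with $D$ because
\[
\sigma Dv_k=f_k(u')-f_k(-u)=-Dv_k=D\sigma v_k.
\]
Its Lefschetz number $L=\sum_j(-1)^j\tr(\sigma\,|\,B^j)$ is the
product of the corresponding numbers for the tensor factors
$\Lambda(u_i,u_i')$ and $\Lambda(v_k)$ of the graded vector space
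$B$. On $\Lambda(u_i,u_i')$, the map $\sigma$ fixes $1$ and
$u_iu_i'$ and has trace zero on $\langle u_i,u_i'\rangle$, so this
factor contributes $2$. The factor $\Lambda(v_k)$ contributes
$1-(-1)=2$. Hence $L=2^{p+r}$.

By the Hopf trace formula, $L$ can equally be computed on $H(B)$.
The eigenvalues of $\sigma$ there are roots of unity, so
\begin{equation}\label{eq:lower}
2^{p+r}=\sum_j(-1)^j\tr\big(\sigma\,|\,H^j(B)\big)\leq h(B).
\end{equation}
Now combine \eqref{eq:upper} and \eqref{eq:lower}, and divide by
$2^p$.
\end{proof}

\begin{remark}
In topological terms, $\Lambda(U,V)$ models the homotopy fibre of a
map $P\to K$, where $P$ is a product of rational odd spheres and $K$
is a product of even rational Eilenberg--Mac\,Lane spaces. Then $B$
models the homotopy pullback $P\times_KP$, and $\sigma$ lies over
the map $(x,y)\mapsto(y,-x)$ of $P\times P$.
\end{remark}

It remains to remove the even generators. This step goes back to
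Halperin, and \cite{JL} uses it in an equivalent form.

\begin{theorem}[{\cite[Th.2.3]{JL}}]\label{thm:main}
Every elliptic two-stage minimal model $\Lambda(U,V)$ satisfies
\[
\dim H\big(\Lambda(U,V)\big)\geq 2^{\dim V-\dim U^{\even}}.
\]
\end{theorem}

\begin{proof}
Recall that $V=V^{\odd}$. Setting the generators of $U^{\even}$
equal to zero, one at a time, leaves a two-stage model
$\Lambda(U^{\odd},V)$ with odd generators only. By
Proposition~\ref{prop:odd} and Lemma~\ref{lem:quotient}(a),
\[
2^{\dim V}\leq h\big(\Lambda(U^{\odd},V)\big)
\leq 2^{\dim U^{\even}}\,h\big(\Lambda(U,V)\big).\qedhere
\]
\end{proof}

\subsection{Cases of the conjecture}\label{sec:cases}

To apply Theorem~\ref{thm:main}, one needs an upper bound for the
toral rank. Suppose that an $n$-torus acts almost-freely on a
$1$-connected finite complex with minimal model $(\Lambda W,d)$, and
let $A$ be an $n$-dimensional vector space in degree $2$. By
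\cite[Prop.4.2]{Halperin}, there is an elliptic minimal model
\begin{equation}\label{eq:Borel}
(\Lambda A\otimes\Lambda W,D),\qquad\text{with $DA=0$ and
$D\equiv d$ modulo the ideal $(A)$.}
\end{equation}

In the next statement, $u,u'$ range over the odd generators of $U$,
and $w$ over the even ones. Cases (A) and (B) are
\cite[Th.2.9]{JL}, and case (C) is \cite[Th.2.10]{JL}. Like Jessup
and Lupton, who credit the method to Allday and Puppe, we examine
the equations $D^2v=0$. Nakayama's lemma lets us handle the three
cases together.

\begin{theorem}[Jessup--Lupton]\label{thm:rank}
Let $X$ be a $1$-connected finite complex with two-stage minimal
model $\Lambda(U,V)$, decomposed so that $\dim V$ is as large as
possible. Assume one of the following:
\begin{itemize}
\item[(A)] $dV\subseteq\Lambda^2U$, and $|w|<|u|$ for all $w,u$;
\item[(B)] $dV\subseteq\Lambda^2U$, and $|w|\geq|u|+|u'|$ for all
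$w,u,u'$;
\item[(C)] $U=U^{\odd}$ lies in degrees $[m,s]$ and $V$ lies in
degrees $[s,s+m]$, for some integers $m\leq s\leq 2m$.
\end{itemize}
Then $\rk(X)\leq\dim V-\dim U^{\even}$.
\end{theorem}

\begin{proof}
Write the model \eqref{eq:Borel} as $R\otimes\Lambda Y$, where
$R=\Lambda(A\oplus U^{\even})$ is a polynomial ring and
$Y=U^{\odd}\oplus V$. Let $\delta$ be the pure differential
associated to $D$, and let $J\subseteq I$ be the ideals of $R$
generated by $\delta V$ and $\delta Y$, respectively. The quotient
$R/I$ is a direct summand of the cohomology of $\delta$, so it is
finite-dimensional by Halperin's criterion. If $I=J$, then Krull's
height theorem gives $n+\dim U^{\even}\leq\dim V$, as desired.

Suppose that $I\neq J$. By the graded Nakayama lemma, there is a
non-zero homogeneous linear form $\lambda\colon I\to\Q$ that
vanishes on $J+R^+I$. Let $\iota$ be the odd derivation of
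$\Lambda(U,V)$ with $\iota U^{\even}=0$ and
$\iota y=\lambda(\delta y)$ for $y\in Y$. It vanishes on $V$, and it
is non-zero because $I=\delta Y+R^+I$. Hence
$\iota=\partial/\partial u_1$ for a suitable homogeneous basis of
$U^{\odd}$. We will show that $\iota\,dv=0$ for each generator
$v\in V$. Then $u_1$ occurs in no differential and can be moved into
$V$, which contradicts maximality.

In all three cases $dv=g+g'$, with $g\in\Lambda U^{\odd}$ and
$g'\in\Lambda^+U^{\even}$, and so $Dv-g\in R^+\otimes\Lambda Y$. The
image of $\delta$ lies in $I\otimes\Lambda Y$, and the composite
$(\lambda\otimes1)\delta$ is zero on $R^+\otimes\Lambda Y$ and
equals $\iota$ on $\Lambda Y$. Therefore
\begin{equation}\label{eq:contract}
\iota\,dv=\iota g=(\lambda\otimes1)\,\delta Dv.
\end{equation}

In case (C), a monomial containing a generator from $A$ and two odd
generators has degree at least $2m+2>|Du|$. If one of the two lies
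in $V$, its degree is at least $s+m+2>|Dv|$. Thus
$DU\subseteq\Lambda A$ and $Dv\in\Lambda A\otimes\Lambda U$. On this
subalgebra $\delta=D$, so $\delta Dv=D^2v=0$, and
\eqref{eq:contract} gives $\iota\,dv=0$.

In cases (A) and (B) we may assume that $g\neq0$, and we have
$\iota g\in U^{\odd}$. By \eqref{eq:contract}, it is enough to see
that $\delta Dv$ has no component in $R\otimes U^{\odd}$. Now
$D-\delta$ raises word length in $Y$, and
$Dv-\delta v\in R\otimes\Lambda^{\geq2}Y$. Hence
\[
\delta Dv+D\delta v=-(D-\delta)^2v\in R\otimes\Lambda^{\geq3}Y,
\]
and we may examine $D\delta v$ instead. In case (A), each $Dw$ lies
in the ideal $(A)$, so for degree reasons it involves no generator
of $U^{\odd}$. The same then holds for $D\delta v\in D(R)$. In case
(B), the element $\delta v\in R$ is decomposable, of degree
$|g|\leq|w|$ for every $w$. So it lies in $\Lambda A$, and
$D\delta v=0$.
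\end{proof}

\begin{corollary}[{\cite[Cor.2.11]{JL}}]
Conjecture~\ref{conj:TRC} holds for every space $X$ as in
Theorem~\ref{thm:rank}.
\end{corollary}

\begin{proof}
We have
$\dim H(X;\Q)\geq2^{\dim V-\dim U^{\even}}\geq2^{\rk(X)}$ by
Theorems~\ref{thm:main} and~\ref{thm:rank}.
\end{proof}

Two older cases also follow. Case (A) with $U^{\even}=0$ is the
coformal case of Allday and Puppe (see \cite[Th.2.5]{JL}). If
$U^{\odd}=0$, then $I=J$ holds trivially for any differential, and
we obtain Halperin's pure case \cite[Prop.1.5]{Halperin}.

\section{Examples, Comparisons and a Question}\label{sec:comments}

Throughout this section all generators have odd degree, and we keep
the notation of Proposition~\ref{prop:odd}.

\subsection{The sign in the symmetry}

The plain exchange $u_i\leftrightarrow u_i'$, $v_k\mapsto-v_k$ also
commutes with $D$. However, it sends $u_iu_i'$ to $-u_iu_i'$, so its
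Lefschetz number is zero whenever $p>0$. The sign in
$\sigma u_i'=-u_i$ prevents this cancellation. It is available
because $dU=0$ and the polynomials $f_k$ are even.

\begin{example}
Take $\Lambda(u_1,u_2,v)$ with $dv=u_1u_2$, for which $h=6$. Its
double has $Dv=u_1u_2-u_1'u_2'$. Up to regrading, this is the
cochain algebra of the five-dimensional Heisenberg Lie algebra,
whose Betti numbers are $1,4,5,5,4,1$. The inequalities
\eqref{eq:lower} and \eqref{eq:upper} read $8\leq20\leq24$.
\end{example}

\subsection{Quadratic models}

When $d$ is quadratic there is no need to double. Over $\mathbb{C}$,
the assignment $u_i\mapsto\sqrt{-1}\,u_i$, $v_k\mapsto-v_k$ is then
an automorphism of $\Lambda(U,V)$ itself, and its Lefschetz number
has absolute value $2^{r+p/2}$. This is a rephrasing of the graded
Euler characteristic argument of Deninger and Singhof \cite{DS},
which is thus a precursor of \eqref{eq:lower}. It does not apply to
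a general differential.

\begin{example}
Let $dv=u_1u_2+u_3u_4u_5u_6$, where $|u_1|=5$, $|u_2|=7$, the other
$u_i$ have degree $3$, and $|v|=11$. Multiplying each $u_i$ by
$\sqrt{-1}$ changes the sign of the first term of $dv$ but not of
the second, so the assignment above does not commute with $d$. In
the doubled model, by contrast, $\sigma$ changes the sign of both
$u_1u_2-u_1'u_2'$ and $u_3u_4u_5u_6-u_3'u_4'u_5'u_6'$.
\end{example}

Jessup and Lupton deal with such differentials by adjoining
$\binom p2$ generators that kill all the products $u_iu_j$. They
change generators so as to split off $\Lambda V$, and bound the
cohomology of the remaining universal model by an induction on $p$
with Wang derivations \cite[Prop.2.1]{JL}. One may replace that
induction by the argument of \cite{DS}, but the universal model and
the splitting are still needed. The proof of
Proposition~\ref{prop:odd} uses neither.

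\subsection{Total Betti numbers}

Let $S=\Q[x_1,\dots,x_r]$ act on $M=\Lambda U$, with $x_k$ acting as
multiplication by $f_k$. Then $\Lambda(U,V)$ is the Koszul complex
of $M$, and its cohomology is $\Tor^S(M,\Q)$. So
Proposition~\ref{prop:odd} can also be deduced from
\cite[Th.2]{Walker}, which implies that a non-zero graded $S$-module
of finite length has total Betti number at least $2^r$. Links of
this kind with Conjecture~\ref{conj:TRC} were developed by
Ustinovsky \cite{Ustinovsky} and by Amann and Zoller \cite{AZ}.

In this language $H(B)=\Tor^S(M,M)$, and \eqref{eq:upper} and
\eqref{eq:lower} correspond to the two estimates in Walker's proof.
He obtains the lower one by identifying the difference between the
symmetric and exterior squares of a resolution with an Adams
operation, and then applying a theorem of Gillet and Soul\'e
\cite{GS} on its Euler characteristic. In the doubled model, those
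steps are replaced by the computation $L=2^{p+r}$.

The cohomology of $\Lambda(U,V)$ is graded by word length in $V$,
and the trace controls only the sum of the dimensions of its pieces.
The Buchsbaum--Eisenbud--Horrocks conjecture (see \cite{Walker})
predicts a bound for each piece.

\begin{question}
Can the doubled model be used to show that the part of
$H\big(\Lambda(U,V)\big)$ of word length $j$ in $V$ has dimension at
least $\binom rj$?
\end{question}

\end{document}
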